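\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\p{\partial}
\def\G{\Gamma}
\def\vp{\varphi}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\allowdisplaybreaks

\begin{center}
{\large\textbf{OPTIMALITY OF STRAIGHT STRIPS IN THREE-DIMENSIONAL PROBLEMS WITH FREQUENT INTERCHANGE OF BOUNDARY CONDITIONS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let Dirichlet and Neumann conditions alternate frequently on the boundary of a three-dimensional domain. We ask which partition comes closest to the Dirichlet problem when the Neumann area and the length of the interface are given. If the Neumann fraction is below an absolute constant, we prove that equally spaced straight strips are the unique minimizers of the boundary layer constant among all periodic partitions, with no restriction on shape or topology. If the fraction is close to one, strips are not optimal and small discs are asymptotically the best. We deduce a sharp lower bound for the degree of convergence of the eigenvalues, and two-term asymptotics for the largest first eigenvalue of a ball. We also prove a sharp P\'olya inequality for the torsional rigidity of $(-\Delta)^{1/2}$ on planar sets of arbitrary connectivity.
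\end{abstract}

\section*{Introduction}

This paper deals with boundary value problems in which the boundary is divided into many small parts carrying the Dirichlet and the Neumann condition by turns. As the division becomes finer, the solutions approach those of a problem with a classical boundary condition, see \cite{DL}, \cite{FHY}. Estimates in operator norm for a planar waveguide were obtained in \cite{BBC}. In three dimensions Borisov \cite{B1} studied a cylinder whose lateral surface is cut into narrow strips. He found the first correction to the Dirichlet eigenvalues for strips of slowly varying width. For strips of arbitrary shape he estimated the degree of convergence \cite{B1}, \cite{B2}. The correction is governed by a boundary layer constant. In fluid mechanics this constant is called the slip length, and for straight strips it was computed by Philip \cite{Ph}.

These results concern a given partition. The complementary question is how fast the convergence can be, and which partition makes it fastest. Prescribing the area of the Dirichlet part is not enough: Denzler \cite{De} and Cox and Uhlig \cite{CU} showed that the first eigenvalue then has no maximum. One must also bound the size of the interface between the two conditions. For a planar domain the interface is a finite set, and Legendre \cite{Le} proved that equal and equally spaced arcs maximize the first eigenvalue of a disc. Related results for capacities follow from Dubinin's dissymmetrization \cite{Du}. In three dimensions the interface is a system of curves, and strips compete with spots, networks and labyrinths. We know of no earlier sharp result in this case. Optimality of strips has been proved for several isotropic energies given by a pair interaction, see \cite{DR}, \cite{Re}. The boundary layer constant is not of that form, since it depends on the partition through the solution of a mixed problem.

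Here we prove that straight strips are exactly optimal for every Neumann fraction below an absolute threshold. In this range the correction found in \cite{B1} is therefore the smallest that any partition with the same densities of area and interface can give. Some threshold is necessary, because for fractions close to one the round patches of Berg and Purcell \cite{BP} do better. Our proof gives no numerical value for the threshold, and the optimal partitions for intermediate fractions remain unknown.

We use the method of parallel curves of P\'olya \cite{Po} and Payne and Weinberger \cite{PW}, and we write the energy in a form familiar from the theory of phase transitions \cite{Mo}. The method of parallel curves normally requires a bound on the connectivity. Three facts allow us to dispense with it. The coefficient of the Euler characteristic in the resulting estimate tends to zero with the Neumann fraction (Lemma~\ref{lm2.1}). In the limit a round Dirichlet patch of any radius costs less than a straight interface of the same length (Lemma~\ref{lm3.1}). Finally, every branching of the Neumann part releases a definite amount of energy (Lemma~\ref{lm4.2}).

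\section{Statement of the problem and of the results}

We write $(x,z)$, $x\in\R^2$, $z>0$, for the points of a half-space, and $\nabla$ for the gradient in all variables. An open planar set is called smooth if it lies locally on one side of a smooth curve. The symbols $|\cdot|$ and $P(\cdot)$ stand for area and perimeter, and $|\G|$ is the length of a curve $\G$.

A \emph{pattern} is a smooth open set $E\subset\R^2$, $E\ne\emptyset,\R^2$, invariant under some lattice $\Lambda$. It carries the Neumann condition. We put $\T=\R^2/\Lambda$ and denote by $\theta=\theta(E)$ and $p=p(E)$ the area of $E$ and the length of $\p E$ per unit area of $\T$. The boundary layer constant is
\begin{equation}\label{1.1}
b(E)=\frac1{|\T|}\sup\Big\{2\int_\T V(x,0)\,dx-\int_{\T\times\R_+}|\nabla V|^2\,dx\,dz:\ V(x,0)=0\ \text{for }x\notin E\Big\}.
\end{equation}
The maximizer is unique and harmonic. It satisfies $V_z=-1$ on $E$ and tends to $b(E)$ as $z\to\infty$. By uniqueness, $b(E)$ does not change if $\Lambda$ is replaced by a sublattice. The product $b(E)p(E)$ is invariant under dilations.

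By \emph{straight strips} we mean a pattern of parallel strips of equal width at equal distances. For it
\begin{equation*}
b(E)p(E)=B(\theta):=-\frac2\pi\ln\cos\frac{\pi\theta}2 .
\end{equation*}
The main result is the following.

\begin{theorem}\label{th1}
There exists $\theta_0>0$ such that every pattern with $\theta(E)\le\theta_0$ satisfies
\begin{equation}\label{1.2}
b(E)\,p(E)\ge B(\theta(E)).
\end{equation}
Equality holds only for straight strips.
\end{theorem}

The next theorem concerns arbitrary fractions.

\begin{theorem}\label{th2}
{\rm(1)} If $\p E\subset\R^2$ contains no closed curve, then \eqref{1.2} holds for all values of $\theta(E)$.

{\rm(2)} Every pattern satisfies $b(E)p(E)\ge\frac\pi4\theta(E)^2$.

{\rm(3)} The infimum of $b(E)p(E)$ over the patterns with $\theta(E)=\theta$ tends to $\pi/2$ as $\theta\to1$. A square lattice of small Dirichlet discs attains this limit.
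\end{theorem}

Item (1) covers curvilinear strips of arbitrary shape. Since $B(\theta)\to\infty$ as $\theta\to1$, item (3) shows that \eqref{1.2} fails for general patterns with $\theta$ close to one.

For a bounded smooth open set $E\subset\R^2$ let $T(E)$ be the supremum in \eqref{1.1} with $\T$ replaced by $\R^2$ and without the factor $1/|\T|$. Equivalently, $T(E)=\int u$, where $(-\Delta)^{1/2}u=1$ in $E$ and $u=0$ outside $E$. Up to a constant factor this is the volume of a flat crack $E$ under uniform pressure.

\begin{theorem}\label{th3}
Every nonempty bounded smooth open set $E\subset\R^2$ satisfies
\begin{equation*}
T(E)>\frac\pi4\,\frac{|E|^2}{P(E)},
\end{equation*}
and the constant $\pi/4$ cannot be increased.
\end{theorem}

This is the analogue of P\'olya's lower bound $|E|^3/(3P(E)^2)$ for the usual torsional rigidity \cite{Po}. That bound fails, with any constant, for sets with many holes \cite{BBP}.

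We turn to eigenvalues. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $\Sigma$ a smooth open part of $\p\Omega$, and $\nu$ the outward normal. On $\p\Omega\setminus\Sigma$ we fix Dirichlet and Neumann conditions. Let $E_\e\subset\Sigma$ be smooth open sets whose boundaries have length $O(1/\e)$. We denote by $\lambda_\e^1\le\lambda_\e^2\le\dots$ the eigenvalues of $-\Delta$ with the Neumann condition on $E_\e$ and the Dirichlet condition on $\Sigma\setminus E_\e$. The eigenvalues with the Dirichlet condition on all of $\Sigma$ are $\lambda_0^j$.

Passing to a sequence $\e\to0$, we may assume that the indicators of $E_\e$ converge weakly-$*$ to a function $\theta(x)$. We may also assume that $\e$ times the length measure of $\p E_\e$ converges weakly. Let $p(x)$ be the density of the absolutely continuous part of the limit. We put $B_*(\theta)=B(\theta)$ for $\theta\le\theta_0$ and $B_*(\theta)=\pi\theta^2/4$ otherwise.

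\begin{theorem}\label{th4}
Let $\lambda_0^j$ be simple, and let $\psi$ be its real eigenfunction normalized in $L_2(\Omega)$. Then, with the convention $0/0=0$,
\begin{equation}\label{1.3}
\liminf_{\e\to0}\frac{\lambda_0^j-\lambda_\e^j}{\e}\ge\int_\Sigma\Big(\frac{\p\psi}{\p\nu}\Big)^2\,\frac{B_*(\theta(x))}{p(x)}\,dS.
\end{equation}
\end{theorem}

The Dirichlet strips in \cite{B1} have period $\pi\e$ and width $2\e\eta g(s)$. For fixed $\eta$ and $g$ this gives $p=2/\pi$, $\theta=1-2\eta g/\pi$ and $B(\theta)/p=-\ln\sin\eta g$. Theorem~1.2 of \cite{B1} states that in this case $(\lambda_0^j-\lambda^j_\e)/\e\to-\int_\Sigma(\p_\nu\psi)^2\ln\sin\eta g\,dS$. So \eqref{1.3} is an equality for these strips whenever $\theta\le\theta_0$.

\begin{theorem}\label{th5}
Let $\Omega$ be the unit ball and $0<\theta\le\theta_0$. The supremum of the first eigenvalue over all smooth Neumann sets of area $4\pi\theta$ and perimeter at most $L$ equals
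\begin{equation*}
\pi^2+\frac{16\pi^2}{L}\ln\cos\frac{\pi\theta}2+o\Big(\frac1L\Big),\qquad L\to\infty .
\end{equation*}
\end{theorem}

\section{Boundary layer for straight strips}

In this section we study the solution for straight strips and use it to define a nonnegative energy.

Let $0<k<\pi/2$, $\ell=\pi/(2k)$ and $b_0=-k^{-1}\ln\cos k$. We consider Neumann strips of width $2$ and period $2\ell$, so that $\theta=p=1/\ell$. Let $y\in[0,\ell]$ be the distance to the nearest middle line of a strip. We put $t=y-1$ and $\zeta=y+iz$. In the half-strip $0<y<\ell$, $z>0$ we set
\begin{equation*}
\cG(\zeta)=\frac1k\arcosh\frac{\cos k\zeta}{\cos k}=b_0-i\zeta+O(e^{-2kz}),\qquad G=\re\cG>0,\qquad U(t,z)=G-z .
\end{equation*}
We have $\im\cG=0$ on the left side and on $\{z=0,\,t<0\}$, $\re\cG=0$ on $\{z=0,\,t>0\}$, and $\im\cG=-\ell$ on the right side. Hence $U$ is the maximizer in \eqref{1.1}, and $b=b_0=B(\theta)/\theta$. We admit also the value $k=0$, for which $\ell=\infty$ and $\cG=\sqrt{1-\zeta^2}$. In all cases
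\begin{equation}\label{2.1}
\cG'=-\frac{\Xi}{\sqrt{1-\Xi^2}},\qquad \Xi=\frac{\sin k\zeta}{\sin k}\quad(\Xi=\zeta\ \text{for }k=0).
\end{equation}
The point $\Xi$ ranges over the first quadrant. So $q:=-U_t$ is positive in the half-strip and vanishes on its vertical sides.

We denote $U_N(z)=U(-1,z)$ and $U_D(z)=U(\ell-1,z)$. For $k=0$ we have $U_N=\sqrt{1+z^2}-z$, and we put $U_D=0$. Since $U_{zz}=q_t$,
\begin{equation*}
U_N''\ge0,\qquad U_D''\le0,\qquad 0\le U_D\le U\le U_N\le U_N(0).
\end{equation*}
The function $\Psi(t,z)=\int_z^\infty(U_z^2-U_t^2)\,dz'$ satisfies $\Psi_t=-2U_tU_z$. In view of the boundary conditions, there are constants $\beta$ and $\gamma$ such that
\begin{equation}\label{2.2}
\Psi(t,0)=2U(t,0)-\beta\one_{t<0}+\gamma,\qquad \gamma=\int_0^\infty (U_D')^2\,dz .
\end{equation}
For $k=0$ we find $\gamma=0$ and, taking $t=-1$, $\beta=\pi/2$. Finally, we put
\begin{equation*}
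K(t)=\int_0^\infty q^2\,dz,\qquad \alpha=2\int K\,dt,\qquad M=-2\int tK\,dt,
\end{equation*}
where $K=0$ outside $(-1,\ell-1)$.

\begin{lemma}\label{lm2.1}
For $k>0$,
\begin{equation}\label{2.3}
\alpha=b_0\ell,\qquad\beta=2\alpha+\gamma\ell,\qquad M=\tfrac12\gamma\ell(\ell-1)\ge0 .
\end{equation}
As $k\to0$, the numbers $\alpha,\beta,\gamma,M$ tend to $\pi/4,\pi/2,0,0$, and these are their values at $k=0$. Uniformly in $0\le k\le\pi/8$,
\begin{equation}\label{2.4}
K(t)\le Ct^{-3}\quad(t\ge1),\qquad K(t)\ge ct^{-3}\quad(1\le t\le\ell/2),\qquad c>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $k>0$. We integrate over $(0,\ell)\times(0,Z)$ and omit the terms vanishing as $Z\to\infty$. The imaginary part of $\oint\cG^2d\zeta=0$ gives $\int_0^Z(G^2|_{y=0}-G^2|_{y=\ell})\,dz=b_0\ell^2$. Green's formula then yields
\begin{equation*}
\iint|\nabla G|^2=\ell(Z+b_0),\qquad\iint y|\nabla G|^2=\tfrac12\ell^2Z+b_0\ell^2 .
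\end{equation*}
The cosine series of $G$ and \eqref{2.2} give, respectively,
\begin{equation*}
\int_0^\ell(G_z^2-G_y^2)\,dy=\ell,\qquad\int_0^Z(G_z^2-G_y^2)\,dz=Z+2b_0+\gamma-\beta\one_{y<1}.
\end{equation*}
Comparing these two identities we get $\beta=2b_0\ell+\gamma\ell$. Since $2q^2=|\nabla G|^2-(G_z^2-G_y^2)$, we also get $\alpha=b_0\ell$ and $\alpha-M=2\iint yq^2=(\beta-\gamma\ell^2)/2$. This proves \eqref{2.3}.

Let $k\le\pi/8$. We have $|\Xi|\ge2|\zeta|/\pi$. So \eqref{2.1} gives $|\nabla U|\le C|\zeta|^{-2}$ for $|\zeta|\ge2$ and $|\nabla U|\le C|\zeta-1|^{-1/2}$ for $|\zeta|\le2$. The first estimate in \eqref{2.4} follows, and so does $\gamma\le C\ell^{-3}$. Now \eqref{2.3} gives the stated limits, and dominated convergence identifies them with the values at $k=0$.

For $|\zeta|\ge2$ the function $q$ is comparable with $\re\Xi\,\im\Xi\,|\Xi|^{-4}$. For $2\le y\le3\ell/4$ and $y\le z\le2y$ both $\re\Xi$ and $\im\Xi$ are comparable with $y$. This gives the second estimate in \eqref{2.4}.
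\end{proof}

The same formulae show that, as $k\to0$, the function $U$ converges with its derivatives locally uniformly away from $\zeta=1$, and that $U_D\to0$ in $C^1$ on bounded intervals.

For a set $E\subset\R^2$ and a function $V$ in the half-space we define
\begin{equation*}
\mathsf e(x)=\int_0^\infty|\nabla V|^2dz-2V(x,0)+\beta\one_E(x)-\gamma,\qquad\E(V,E)=\int_{\R^2}\mathsf e(x)\,dx .
\end{equation*}
An upper bound for $\E$ gives a lower bound for \eqref{1.1}. Our aim is to find $V$ with $\E(V,E)\le\alpha P(E)$.

The pair $(V,E)$ is called \emph{admissible} if $V$ is in $H^1$ on bounded sets, $U_D\le V\le U_N$, and $V(x,0)=0$ for almost all $x\notin E$.

\begin{lemma}\label{lm2.2}
For an admissible pair and almost every $x$,
\begin{align}
\mathsf e&=\int_0^\infty\big(|\nabla W|^2+2U_N''W\big)dz-\beta\one_{x\notin E},&&W=U_N-V,\label{2.5}\\
\mathsf e&=\int_0^\infty\big(|\nabla W|^2-2U_D''W\big)dz\quad\text{if }x\notin E,&&W=V-U_D.\label{2.6}
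\end{align}
In particular, $\mathsf e\ge0$. If $(V_1,E_1)$ and $(V_2,E_2)$ are admissible, then so are
\begin{equation*}
(\min(V_1,V_2),E_1\cap E_2)\quad\text{and}\quad(\max(V_1,V_2),E_1\cup E_2),
\end{equation*}
and the energy of each is at most $\E(V_1,E_1)+\E(V_2,E_2)$.

Let $\vp(x,z)\in[-1,\ell-1]$ be locally Lipschitz and independent of $z$ for large $z$, and let $\vp(x,0)\ne0$ almost everywhere. Then $V=U(\vp,z)$ and $E=\{\vp(\cdot,0)<0\}$ satisfy
\begin{equation}\label{2.7}
\mathsf e=\int_0^\infty q^2(\vp,z)\big(1+|\nabla\vp|^2\big)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Formulae \eqref{2.5} and \eqref{2.6} follow by one integration by parts, from $U_N'(0)=-1$ and from \eqref{2.2} on the vertical sides. The densities of the minimum and of the maximum are nonnegative, and their sum is $\mathsf e_1+\mathsf e_2$. To obtain \eqref{2.7} we integrate the identity $V_z^2=q^2(1+\vp_z^2)-\frac d{dz}\Psi(\vp,z)$ and use \eqref{2.2}.
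\end{proof}

Suppose that $\vp$ depends only on $r=|x|$ and is strictly monotone where $-1<\vp<\ell-1$, with inverse $r(t)$. Then \eqref{2.7} gives
\begin{equation}\label{2.8}
\E=2\pi\int r\big(|r'|+|r'|^{-1}\big)K\,dt .
\end{equation}

Let $\G$ be a smooth Jordan curve of length $2\pi R$. We put $r_\G=R+\dist(\cdot,\G)$ outside $\G$ and $r_\G=R-\dist(\cdot,\G)$ inside $\G$. A theorem of Sz.-Nagy \cite{SN}, see also \cite{Ha}, states that the outer and inner parallel curves at distance $s$ have lengths at most $|\G|+2\pi s$ and $|\G|-2\pi s$, for almost all $s$ for which they are nonempty. Since $|\nabla r_\G|=1$, the coarea formula gives
\begin{equation}\label{2.9}
\int_{\R^2}f(r_\G(x))\,dx\le2\pi\int_0^\infty f(r)\,r\,dr\qquad\text{for all }f\ge0 .
\end{equation}
Thus the substitution $r\mapsto r_\G$ turns a radial admissible pair for one side of the circle $r=R$ into an admissible pair for the same side of $\G$. As $\mathsf e\ge0$, it does not increase the energy. We call it \emph{transplantation}.

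\section{Estimates for a single curve}

Here we show that a closed curve of bounded diameter costs strictly less than $\alpha$ per unit length. The main case is that of a Dirichlet disc.

\begin{lemma}\label{lm3.1}
Let $k=0$ and $R_1>0$. There exists $\delta>0$ such that for each $0<R\le R_1$ there is a radial admissible pair $(V,\{r>R\})$ with $\E\le2\pi R(\pi/4-\delta)$. The supports of $U_N-V$ lie in a bounded set depending only on $R_1$.
\end{lemma}

\begin{proof}
\emph{The case $R\le3/2$.} Let $\omega\ge0$ have bounded support and $\int_0^\infty\omega=1$. We put $W=\int_\tau^\infty\omega$ on the spheroid $r^2/(R^2+\tau^2)+z^2/\tau^2=1$, and $V=(U_N-W)_+$. Taking the positive part does not change the trace and does not increase the Dirichlet integral. By the computation that gives \eqref{2.5},
\begin{equation*}
\frac{\E}{2\pi}\le\int_0^\infty(R^2+\tau^2)(\omega^2+I\omega)\,d\tau-\frac\pi4R^2 .
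\end{equation*}
The term with $\omega^2$ comes from the Dirichlet integral of $W$, and
\begin{equation*}
I(\tau)=\int_0^\tau\frac{1-z^2/\tau^2}{(1+z^2)^{3/2}}\,dz=\frac{\tau\sqrt{1+\tau^2}-\arsinh\tau}{\tau^2}\le\frac{2\tau}3 .
\end{equation*}
We therefore need, with a margin proportional to $R$, the inequality
\begin{equation}\label{3.1}
\int_0^\infty(R^2+\tau^2)(\omega^2+I\omega)\,d\tau<\frac\pi4(R^2+R).
\end{equation}

For $R\le0.35$ we take
\begin{equation}\label{3.2}
\omega=\frac{R\,\one_{\tau<R\xi}}{(R^2+\tau^2)\arctan\xi}.
\end{equation}
The left side of \eqref{3.1} is then at most $R(1+R^2\xi^2/3)/\arctan\xi$. For $R\le1/4$ we choose $\xi^2=12$ and use $\frac\pi4\arctan\sqrt{12}>1.01$. For $1/4\le R\le0.35$ we choose $\xi^2=6$ and use $\frac\pi4\arctan\sqrt6>0.929$ together with $1+2R^2<0.929(1+R)$.

For $0.35\le R\le3/2$ we take $\omega=2h^{-2}(h-\tau)_+$. The left side of \eqref{3.1} equals $A_0R^2+A_2$, where, with $S=\sqrt{1+h^2}$ and $L=\arsinh h$,
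\begin{align*}
A_0&=\frac4{3h}+\frac2{h^2}\Big(\frac{hS+L}2-2h+\int_0^Ls\coth s\,ds\Big),\\
A_2&=\frac{2h}{15}+\frac2{h^2}\Big(\frac{hS^3}{12}+\frac{7hS}8+\Big(\frac38-\frac{h^2}2\Big)L-\frac{4h}3\Big).
\end{align*}
Five values of $h$ suffice. The table gives upper bounds for $A_0$ and $A_2$.
\begin{center}
\begin{tabular}{c|ccccc}
$R$&$[0.35,0.545]$&$[0.545,0.83]$&$[0.83,1.1]$&$[1.1,1.25]$&$[1.25,1.5]$\\\hline
$h$&0.9&1.2&1.5&1.6&1.8\\
$A_0$&1.670&1.352&1.177&1.136&1.071\\
$A_2$&0.165&0.259&0.381&0.428&0.532
\end{tabular}
\end{center}
In each column the convex function $(A_0-\frac\pi4)R^2-\frac\pi4R+A_2$ is negative at both ends of the interval. This proves \eqref{3.1}.

\smallskip
\emph{The case $R\ge3/2$.} Let $\mu=3/8$ and
\begin{equation*}
V=U(\vp,z),\qquad\vp=\max\Big(-1,\ \frac{R^2-r^2-2\mu z}{2R}\Big).
\end{equation*}
We introduce the measure $d\mathsf n=q^2\,dt\,dz$ and the elliptic coordinates $\zeta=\cosh(m+iv)$, $m>0$, $0<v<\pi/2$. In the rest of this proof $s=\sin v$, $c=\cos v$ and $\varrho=e^{-2m}$. Then
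\begin{equation}\label{3.3}
d\mathsf n=\frac{s^2c^2\,dm\,dv}{\sinh^2m+s^2}=\frac{4\varrho s^2c^2\,dm\,dv}{1-2\varrho\cos2v+\varrho^2}.
\end{equation}
Integration in $v$ shows that the distribution of $\varrho$ is $\frac\pi8d\varrho$. By Lemma~\ref{lm2.1} and a direct integration,
\begin{equation*}
\int d\mathsf n=\frac\pi8,\qquad\int t\,d\mathsf n=0,\qquad\int z\,d\mathsf n=\int_0^1c(1-c^2)\operatorname{artanh}c\,dc=\frac16 .
\end{equation*}
Where $\vp>-1$, we have $|\nabla\vp|^2=(r^2+\mu^2)/R^2$. We change the variable $r$ to $t=\vp$ in \eqref{2.7} and obtain
\begin{equation}\label{3.4}
\frac{R\,\E}{2\pi}=\int_{X<X_0}2(X_1-X)\,d\mathsf n=\frac\pi4R^2+\frac\pi8\mu^2-\frac\mu3+D,
\end{equation}
where
\begin{equation*}
X=Ry+\mu z,\quad X_0=R+\frac{R^2}2,\quad X_1=R+R^2+\frac{\mu^2}2,\quad D=\int_{X>X_0}2(X-X_1)\,d\mathsf n .
\end{equation*}
Since $\mu/3-\pi\mu^2/8>0.0697$, it is enough to prove that $D\le0.069$.

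We have $X=Rc\cosh m+\mu s\sinh m$ and $R^2+\mu^2\le\frac{17}{16}R^2$. Hence $\cosh^2m\ge\frac4{17}(R+2)^2$ for $X\ge X_0$. As $\cosh^2m=(1+\varrho)^2/(4\varrho)$, this gives first $\varrho<1/9$, and then $\varrho\le\varrho_0:=\frac43(R+2)^{-2}<1/9$.

Let $\bar{\mathsf n}$ be the measure \eqref{3.3} with $\varrho^2$ deleted from the last denominator, and let $\bar D$ be the corresponding value of $D$. Since $2(X_1-X_0)=R^2+\mu^2$,
\begin{equation}\label{3.5}
D-\bar D\le\frac{R^2+\mu^2}{1-2\varrho_0}\int_0^{\varrho_0}\frac\pi8\varrho^2d\varrho\le\frac{0.43R^2}{(R+2)^6}<0.0006 .
\end{equation}

To estimate $\bar D$ we fix $v$ and put $A=Rc+\mu s$, $\varkappa=R^2c^2-\mu^2s^2$, $u=X^{-2}$ and $w=\sqrt{1-\varkappa u}$. Then $X_m=Xw$ and $e^m=X(1+w)/A$, so that
\begin{equation*}
d\bar{\mathsf n}=s^2c^2f(u)X^{-3}\,dX\,dv,\qquad f(u)=\frac{4A^2}{w\,(2-\varkappa u+2w-2A^2u\cos2v)} .
\end{equation*}
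Both factors in the denominator are positive and concave on $[0,X_0^{-2}]$. Hence $\ln f$ is convex, and so is $f$. Let $f_1\ge f'(0)$ be the slope of the chord of $f$ between $u=0$ and $u=X_1^{-2}$. By convexity $(X-X_1)(f(u)-A^2-f_1u)\le0$. Therefore
\begin{equation*}
\bar D\le\frac{2X_0-X_1}{X_0^2}\int_0^{\pi/2}s^2c^2A^2\,dv+\frac{4X_0-3X_1}{6X_0^4}\int_0^{\pi/2}s^2c^2f_1\,dv .
\end{equation*}
The second term is nonpositive. Indeed, $4X_0-3X_1<0$, and
\begin{equation*}
f'(0)=R^4c^4-\mu^4s^4+2R\mu sc\,(R^2c^2-\mu^2s^2)+\tfrac12A^4\cos2v
\end{equation*}
has a nonnegative integral against $s^2c^2$. To see the latter, pair $v$ with $\pi/2-v$ and use $R\ge\mu$. The integral in the first term equals $\frac\pi{32}(R^2+\mu^2)+\frac16R\mu$. Consequently, for $R\ge3/2$,
\begin{equation*}
\bar D\le\frac{\big(\frac\pi{16}(R^2+\mu^2)+\frac R8\big)(2R-\mu^2)}{R^2(R+2)^2}\le\frac{0.393R+0.248}{(R+2)^2}<0.0684 .
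\end{equation*}
With \eqref{3.4} and \eqref{3.5} this gives $\E/(2\pi)\le\pi R/4-0.0007/R$.
\end{proof}

\begin{lemma}\label{lm3.2}
For each $d>0$ there exist $\delta,k_1>0$ with the following property. Let $0\le k\le k_1$, let $\G$ be a smooth Jordan curve of diameter at most $d$, and let $E_\G$ be its interior or its exterior. Then there is an admissible pair with
\begin{equation*}
\E(V_\G,E_\G)\le(\alpha-\delta)|\G| .
\end{equation*}
If $E_\G$ is the interior, then $V_\G=U_D$ at distance greater than $\ell$ from $E_\G$.
\end{lemma}

\begin{proof}
There is always a pair of energy at most $C(d)$. For the interior we take $V=U_D$. For the exterior we take $V=U(\vp,z)$, where $\vp$ is the function $d-|x-x_0|$, $x_0\in\G$, truncated to $[-1,\ell-1]$. So we may assume that $|\G|=2\pi R$ with $R\le R_1(d)$. By transplantation we may also assume that $\G$ is a circle.

Consider the exterior. Let $W^0=U_N^0-V$ be given by Lemma~\ref{lm3.1}, where the superscript refers to $k=0$. We put
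\begin{equation*}
V_\G=U_N-\frac{U_N-U_D}{U_N^0}\,W^0 .
\end{equation*}
This gives an admissible pair. The factor in front of $W^0$ tends to one in $C^1$ on bounded intervals as $k\to0$. By \eqref{2.5}, $\int(|\nabla W^0|^2+W^0)\le CR$. By \eqref{2.5} again, the energy differs from that in Lemma~\ref{lm3.1} by $o(1)R$, uniformly in $R\le R_1$.

Consider the interior. We use \eqref{2.8} with $r=R+t$ for $t<0$ and $r=R+\sigma t$ for $t>0$, where $0<\sigma<1$. Since $M\ge0$,
\begin{equation*}
\frac\E{2\pi}\le\alpha R+\alpha(1-R)_++\frac{(1-\sigma)^2}\sigma\alpha R_1-(1-\sigma^2)\int_0^\infty tK\,dt .
\end{equation*}
By \eqref{2.4} we can fix $\sigma$ so close to one that the sum of the last two terms is at most $-2c_1<0$ for all small $k$. This settles the case $R\ge1-c_1$. For $R\le1-c_1$ we take $V=U_D$. Then $\E=\frac12\beta R|\G|$, and both $\beta/2$ and $\alpha$ tend to $\pi/4$.
\end{proof}

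\section{Estimate for an arbitrary bounded set}

In this section we combine the functions belonging to the separate boundary curves. We need one auxiliary statement.

\begin{lemma}\label{lm4.1}
Let $0\le k<\pi/2$. Let $\vp(x)\in[-1,\ell-1]$ be continuous in an open disc $\mathcal B$ and vanish at some point of it. If $U(\vp(x),z)$ is harmonic in $\mathcal B\times(1,2)$, then $\vp=\dist(\cdot,\mathcal L)-1$ in $\mathcal B$. Here $\mathcal L$ is a family of parallel lines with spacing $2\ell$, or one line if $k=0$.
\end{lemma}

\begin{proof}
Since $q>0$, the function $\vp$ is smooth near its zero. There it satisfies
\begin{equation*}
q_t(\vp,z)(|\nabla\vp|^2-1)+q(\vp,z)\Delta\vp=0 .
\end{equation*}
The functions $q(0,z)$ and $q_t(0,z)$ are analytic in $z>0$. By \eqref{2.1} they behave as nonzero multiples of $z^{-1/2}$ and $z^{-3/2}$ as $z\to0$. Hence $q(t,\cdot)$ and $q_t(t,\cdot)$ are linearly independent on $(1,2)$ for small $|t|$. Thus $|\nabla\vp|=1$ and $\Delta\vp=0$ near the zero, and $\vp$ is affine there.

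We choose $\mathcal L$ so that $\vp=\dist(\cdot,\mathcal L)-1$ near the zero. By reflection $U(\dist(x,\mathcal L)-1,z)$ is harmonic in the half-space. So it coincides with $U(\vp,z)$ in $\mathcal B\times(1,2)$. It remains to recall that $U$ is strictly monotone in $t$.
\end{proof}

Let $E\subset\R^2$ be bounded, open and smooth. A component $\G$ of $\p E$ is called an \emph{N-curve} if $E$ adjoins it from inside, and a \emph{D-curve} otherwise. We let $E_\G$ be the interior of an N-curve and the exterior of a D-curve. Going through the curves from the outermost inwards, we obtain $E$ from the empty set by a union with $E_\G$ for each N-curve and an intersection with $E_\G$ for each D-curve. Start from $U_D$ and take the corresponding maxima and minima. By Lemma~\ref{lm2.2}, any admissible pairs $(V_\G,E_\G)$ then yield an admissible pair with
\begin{equation}\label{4.1}
\E(V,E)\le\sum_\G\E(V_\G,E_\G).
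\end{equation}
For $k>0$ this is not enough, because a long D-curve may cost more than $\alpha|\G|$.

Let $Q$ be a bounded open set containing the $(\ell+20)$-neighbourhood of the convex hull of $E$. We denote by $\mathsf m$ the infimum of $\E(V,E)$ over all $V$ such that $0\le V\le U_N(0)$, $V(x,0)=0$ for $x\notin E$, and $V=U_D$ for $x\notin Q$. These pairs need not be admissible.

\begin{lemma}\label{lm4.2}
There exists an absolute constant $k_0>0$ such that $\mathsf m\le\alpha P(E)$ for $0<k\le k_0$.
\end{lemma}

\begin{proof}
We call a curve \emph{large} if its diameter exceeds an absolute constant $d$ fixed below, and \emph{small} otherwise. Let $P_l$ and $P_s$ be the total lengths of the two classes. A curve enclosing a large curve is large. So the large curves alone bound a set $E^*$, and they keep their types. All constants below are absolute, and $k$ is small.

\smallskip
\emph{Step 1: large curves.} For a large curve $\G$ of length $2\pi R$ we define $\vp_\G(x)$ by transplanting a radial function with values in $[-1,\ell-1]$. For an N-curve we take $r(t)=R+t$. By \eqref{2.8} the energy is at most $\alpha|\G|-2\pi M$.

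For a D-curve we take $r(t)=R-t-t_+^2/(4R)$, as long as this is positive. For such $t>0$,
\begin{equation*}
r\big(|r'|+|r'|^{-1}\big)\le2r+\frac{rt^2}{4R^2}\le2(R-t)-\frac{t^2}{4R}.
\end{equation*}
Hence the radial energy satisfies
\begin{equation*}
\frac\E{2\pi}\le\alpha R+M-\frac1{4R}\int_0^{R/2}t^2K\,dt+2\int_R^\infty tK\,dt .
\end{equation*}
The last term vanishes if $R\ge\ell$. If $R<\ell$, then by \eqref{2.4} the sum of the last two terms is at most $(C-c\ln R)/R$. Since $R\ge d/\pi$, we can fix $d$ so that $R\ge4$ and the radial energy is at most $\alpha|\G|+2\pi M$.

On each component of $\R^2\setminus\p E^*$ we consider the values $\vp_\G(x)$ for the curves $\G$ bounding this component, and let $\vp(x)$ be the one of least modulus. Then $\vp$ is $1$-Lipschitz, negative in $E^*$ and positive outside $\overline{E^*}$. We put $V^*=U(\vp,z)$. At almost every point the density of $(V^*,E^*)$ equals the density belonging to the selected curve.

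The components of $E^*$ correspond to the large N-curves. Let $n_N$ be their number. The bounded components $H$ of $\{\vp>0\}$ correspond to the large D-curves, which are their outer boundaries. We call a component $H$ of $\{\vp>0\}$ \emph{wide} if $\sup_H\vp>1$. Let $n_D$ be the number of bounded wide components.

If $H$ is not wide, the values $\vp_\G>1$ of its outer curve are never selected. Applying \eqref{2.9} to the remaining part of the density, we save at least $4\pi(R-3)\int_1^2K\,dt$. For small $k$ this exceeds $2\pi M$. Therefore
\begin{equation}\label{4.2}
\E(V^*,E^*)\le\alpha P_l+2\pi M(n_D-n_N).
\end{equation}

\emph{Step 2: small curves.} Starting from $(V^*,E^*)$, we add the small curves by maxima and minima with the functions of Lemma~\ref{lm3.2}. We obtain an admissible pair $(V,E)$ with $V=U_D$ for $x\notin Q$ and
\begin{equation}\label{4.3}
\E(V,E)\le\E(V^*,E^*)+(\alpha-\delta)P_s .
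\end{equation}
Let $W_\G=U_N-V_\G$ for a small D-curve and $W_\G=V_\G-U_D$ for a small N-curve. Then $|V-V^*|\le\max_\G W_\G$. Outside $\G$ we have $\int_1^2W_\G^2\,dz\le C\mathsf e_\G$. For a D-curve this follows from \eqref{2.5}, since $U_N''\ge c$ on $(1,2)$. For an N-curve it follows from \eqref{2.6}, since $W_\G(x,0)=0$. The area inside $\G$ is at most $d|\G|$. Thus
\begin{equation*}
\int_{\R^2\times(1,2)}|V-V^*|^2\le CP_s .
\end{equation*}

We put $g=\E(V,E)-\mathsf m\ge0$. For a disc $\mathcal B$ let $\rho(\mathcal B)$ be the distance in $L_2(\mathcal B\times(1,2))$ from $V^*$ to the harmonic functions. Take disjoint discs $\mathcal B_i\subset Q$, and replace $V$ in each $\mathcal B_i\times(1,2)$ by the harmonic function $h_i$ with the same boundary values. This lowers the energy by $\sum\|\nabla(V-h_i)\|^2\ge\sum\|V-h_i\|^2$. The decrease cannot exceed $g$. Hence
\begin{equation}\label{4.4}
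\sum_i\rho(\mathcal B_i)^2\le C(g+P_s).
\end{equation}

\emph{Step 3: counting the components.} We prove that
\begin{equation}\label{4.5}
n_D-n_N\le C(g+P_s).
\end{equation}
Let $\mathcal B(x,r)$ be the disc with centre $x$ and radius $r$. A point $x$ with $\vp(x)=1$ is called \emph{good} if for some line $\mathcal L$
\begin{equation*}
|\vp+1-\dist(\cdot,\mathcal L)|\le0.1\quad\text{in }\mathcal B(x,10),
\end{equation*}
and \emph{bad} otherwise. For small $k$, every bad point satisfies $\rho(\mathcal B(x,10))\ge c>0$. Otherwise we take a sequence of counterexamples with $k\to0$, $\rho\to0$ and $x=0$. The functions $\vp$ are $1$-Lipschitz and have a zero in $\mathcal B(0,2)$. A subsequence converges uniformly in $\mathcal B(0,10)$. By Lemma~\ref{lm4.1} with $k=0$ the limit is $\dist(\cdot,\mathcal L)-1$, a contradiction.

We \emph{mark} a wide component if it is unbounded or contains a bad point. Take a maximal family of disjoint discs $\mathcal B(x_i,10)$ with bad centres. By \eqref{4.4} it has at most $C(g+P_s)$ members. Each bounded marked component contains a unit disc centred at a bad point, and this disc lies in some $\mathcal B(x_i,21)$. So there are at most $C(g+P_s)$ bounded marked components. It remains to show that there are at most $n_N$ unmarked wide components.

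For $x'\in E^*$ let $\mathcal S(x')$ be the set of wide components $H$ with $\dist(x',H\cap\{\vp=1\})\le4$. Let $x$ be good. The set $\{\dist(\cdot,\mathcal L)>1.1\}\cap\mathcal B(x,10)$ consists of two circular segments. They lie in wide components $H'$ and $H''$, possibly equal, and one of them contains $x$. We claim that
\begin{equation}\label{4.6}
\mathcal S(x')=\{H',H''\}\qquad\text{for all }x'\in E^*\cap\mathcal B(x,5).
\end{equation}
Indeed, $\dist(x',\mathcal L)<1.1$. So the perpendicular to $\mathcal L$ through $x'$ meets $\{\vp=1\}$ in each segment within distance $3.2$ of $x'$. Conversely, each point of $\{\vp=1\}$ within distance $4$ of $x'$ lies in one of the two segments.

By \eqref{4.6}, if $\mathcal S(x')$ contains an unmarked component, then it has at most two elements and $\mathcal S$ is constant on $E^*\cap\mathcal B(x',1)$. Hence $\mathcal S$ is constant on the whole component of $E^*$ containing $x'$. We form a graph whose vertices are the wide components. Each component of $E^*$ of the kind just described gives one edge, which joins the elements of $\mathcal S$. The graph has at most $n_N$ edges.

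Every connected component of the graph contains a marked vertex. Suppose that one of them does not. Then the union of the sets $H\cap\{\vp\ge1\}$ over its vertices is compact. Let $x$ be a point of this union with the largest first coordinate. Then $\vp(x)=1$, and $x$ is good. The projection of $x$ onto $\mathcal L$ lies in $E^*\cap\mathcal B(x,5)$. So by \eqref{4.6} both $H'$ and $H''$ belong to this component of the graph. But the open right half of $\mathcal B(x,10)$ contains a point at distance at least $2.1$ from $\mathcal L$. This point lies in $H'\cup H''$ and has $\vp\ge1$, contrary to the choice of $x$.

A connected graph with $n$ vertices has at least $n-1$ edges. So the number of unmarked vertices is at most $n_N$, and \eqref{4.5} follows.

\smallskip
By \eqref{4.2}, \eqref{4.3} and \eqref{4.5}, $\mathsf m\le\alpha P(E)-g-\delta P_s+CM(g+P_s)$. By Lemma~\ref{lm2.1}, $M\to0$ as $k\to0$. So for small $k$
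\begin{equation}\label{4.7}
\mathsf m\le\alpha P(E)-\tfrac12(g+\delta P_s),
\end{equation}
which proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{th1}--\ref{th3}}

\begin{proof}[Proof of Theorem~\ref{th1}]
We put $\theta_0=2k_0/\pi$. Let $E$ be any pattern, and let $0<k\le k_0$. Let $Q_n$ be a parallelogram of $n\times n$ period cells. We intersect $E$ with a parallelogram whose sides are transversal to $\p E$ and lie inside $Q_n$, at a distance between $\ell+21$ and $\ell+22$ from its sides. Rounding the corners inwards, we get a smooth set $E_n\subset E$ with
\begin{equation*}
|E_n|=\theta|Q_n|+O(n),\qquad P(E_n)=p|Q_n|+O(n).
\end{equation*}
A function competing in the definition of $\mathsf m$ for $E_n$ and $Q_n$ equals $U_D$ on $\p Q_n$. So it extends $n\Lambda$-periodically and may be used in \eqref{1.1}. By \eqref{4.7},
\begin{equation}\label{5.1}
b(E)|Q_n|\ge\beta|E_n|-\gamma|Q_n|-\alpha P(E_n)+\tfrac12(g+\delta P_s).
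\end{equation}
Letting $n\to\infty$, we obtain
\begin{equation}\label{5.2}
b(E)\ge\beta\theta-\gamma-\alpha p .
\end{equation}
If $\theta\le\theta_0$, we dilate $E$ so that $p=\theta$ and take $k=\pi\theta/2$. By \eqref{2.3} the right side of \eqref{5.2} is then $b_0=B(\theta)/p$. This proves \eqref{1.2}.

Suppose that equality holds. Then \eqref{5.1} gives $g+P_s=O(n)$. In particular, $\p E$ has no small closed curve, since such a curve would give $P_s\ge cn^2$. So $E_n^*$ coincides with $E$ in $Q_n$, except within a bounded distance of $\p Q_n$.

Let $\mathcal B$ be any disc centred on $\p E$. The region where $E_n^*=E$ contains at least $cn^2$ disjoint $\Lambda$-translates of $\mathcal B$. By \eqref{4.4}, $\rho^2=O(1/n)$ for one of them. We translate the corresponding functions $\vp$ back to $\mathcal B$ and pass to a uniformly convergent subsequence. The limit is nonpositive on $E$ and nonnegative off $E$, and Lemma~\ref{lm4.1} applies to it. Hence $E$ coincides in $\mathcal B$ with straight strips of width $2$ and period $2\ell$. These strips are determined by the normal to $\p E$ at the centre of $\mathcal B$. Since the radius is arbitrary, $E$ is a pattern of straight strips.
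\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
(1) Every boundary curve of $E_n$ meets the cut, so there are $O(n)$ such curves. Fix any $k\in(0,\pi/2)$. For each curve let $\vp_\G$ be the signed distance to it, negative in $E_\G$ and truncated to $[-1,\ell-1]$. By \eqref{2.8} and \eqref{2.9} the energy is at most $\alpha|\G|+C$. Now \eqref{4.1} gives $\mathsf m\le\alpha P(E_n)+O(n)$. So \eqref{5.2} holds for this $k$, and we conclude as above.

(2) We dilate $E$ so that $p=\theta$ and let $k\to0$ in \eqref{5.2}.

(3) Let $p(E)=1$, and fix $h,\xi>0$. Passing to a sublattice, we choose a periodic grid whose cells are nearly squares of side $h$. After a translation the grid is transversal to $\p E$, and its length in $\R^2\setminus E$ is at most $3(1-\theta)/h$ per unit area. It cuts $\R^2\setminus E$ into connected pieces of total perimeter at most $1+6(1-\theta)/h$ per unit area.

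We enclose each piece in a smooth convex curve $\G_i$ close to the boundary of its convex hull. Then $|\G_i|\le5h$, and the total length of these curves per unit area is at most $1+o(1)$ as $\theta\to1$. We transplant to $\G_i$ the function $W$ defined by \eqref{3.2}. The result $W_i\in[0,1]$ has trace one inside $\G_i$. By \eqref{2.9} its Dirichlet integral is at most $|\G_i|/\arctan\xi$, and its trace is supported in a set of area at most $(1+\xi^2)h|\G_i|$. (As $\xi\to\infty$ this is the known bound for capacity by perimeter, see \cite{NR}.) Using $V=\frac\pi2(1-\max_iW_i)$ in \eqref{1.1}, we get
\begin{equation*}
b(E)\ge\pi-\pi(1+\xi^2)h-\frac{\pi^2}{4\arctan\xi}-o(1),\qquad\theta\to1,
\end{equation*}
uniformly in $E$. Letting $h\to0$ and then $\xi\to\infty$ gives the lower bound $\pi/2$.

Conversely, let $\Lambda=\mathbb Z^2$, and let the Dirichlet part of $\T$ be the disc $|x|\le a$. Then $p=2\pi a$. The density $f=(2\pi a)^{-1}(a^2-|x|^2)^{-1/2}$ on this disc has mass one and Fourier coefficients $f_m=\sin(2\pi a|m|)/(2\pi a|m|)$. The trace $v$ of a function $V$ competing in \eqref{1.1} satisfies $\int v=\int v(1-f)$ and $\int|\nabla V|^2\ge\sum2\pi|m||v_m|^2$. Hence
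\begin{equation*}
b(E)\le\sum_{m\ne0}\frac{f_m^2}{2\pi|m|}=\frac{1+o(1)}{4a},\qquad a\to0,
\end{equation*}
where the sum is evaluated as a Riemann sum. Thus $b(E)p(E)\le\pi/2+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We apply Lemma~\ref{lm3.2} with $k=0$ and $d=\operatorname{diam}E$. By \eqref{4.1} there is an admissible pair with $\E(V,E)<\frac\pi4P(E)$. Hence $T(E)>\frac\pi2|E|-\frac\pi4P(E)$. The required inequality is invariant under dilations. So we may assume that $P(E)=|E|$, and then it follows.

If $E\subset(-1,1)\times(0,n)$, we drop the derivative along the long side and get $T(E)\le n\int_{-1}^1\sqrt{1-y^2}\,dy=\pi n/2$. For a rectangle with rounded corners, $|E|^2/P(E)=2n+O(1)$. So the constant is sharp.
\end{proof}

\section{Proof of Theorems \ref{th4}, \ref{th5}}

\begin{proof}[Proof of Theorem~\ref{th4}]
We put $J(w)=-2\int_\Sigma w\,\p_\nu\psi\,dS-\int_\Omega|\nabla w|^2$. Fix $a>0$, $0\le k\le k_0$, and a geodesic disc $S\subset\Sigma$ with centre $x_0$ and small radius $r$. We use normal coordinates $x$ on $S$ and the distance $z$ to $\Sigma$. On $S\times(0,r)$ the metric is Euclidean up to a factor $1+O(r)$.

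Let $S'$ be the concentric disc of radius $r-r^2$. Cutting $E_\e$ along a circle close to $\p S'$ and rounding the corners, we get a smooth set $E'_\e\subset E_\e\cap S'$. The cut adds only $O(1)$ to the perimeter. To the set $E_\e'/(a\e)$ we apply \eqref{4.7} if $k>0$, and the construction in the proof of Theorem~\ref{th3} if $k=0$. In both cases $\mathsf e\ge0$ outside $S/(a\e)$. The rescaled function $V_\e=a\e V(\cdot/(a\e))$ has zero trace off $E'_\e$. It satisfies $0\le V_\e\le C\e$ and
\begin{equation*}
2\int_SV_\e\,dx-\int_{S\times\R_+}|\nabla V_\e|^2\ge a\e\big(\beta|E'_\e|-\gamma|S|-\alpha a\e P(E_\e')\big).
\end{equation*}
In particular, its Dirichlet integral over $S\times\R_+$ is at most $C\e(|S|+\e P(E'_\e))$.

Let $0\le\chi\le1$ be a smooth cut-off supported in $S\times[0,r)$ and equal to one on $S'\times\{0\}$. We put $w_S=-\p_\nu\psi(x_0)\chi V_\e$. The terms of $J(w_S)$ containing $\nabla\chi$ are $O(\e^{3/2})$. By the differentiation theorem for measures, for almost every $x_0$ and all $a$, $k$,
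\begin{equation*}
\liminf_{\e\to0}\frac{J(w_S)}\e\ge\big(F_{a,k}(x_0)-o(1)\big)|S|\quad(r\to0),\qquad F_{a,k}=a\,(\p_\nu\psi)^2(\beta\theta-\gamma-\alpha ap).
\end{equation*}
Let $F\ge0$ be bounded and measurable, and suppose that $F<\sup_{a,k}F_{a,k}$ wherever $F>0$. Let $\sigma>0$. Vitali's covering theorem gives finitely many disjoint discs $S$, each with its own $a$ and $k$, such that $w=\sum w_S$ satisfies $\liminf J(w)/\e\ge\int_\Sigma F\,dS-\sigma$. Moreover, $|w|\le C\e$ and $J(w)=O(\e)$.

We apply the minimax principle to the span of $\psi+w$ and the first $j-1$ limiting eigenfunctions. All these functions vanish on $\Sigma\setminus E_\e$, and their Gram matrix is the identity up to $O(\e)$. The form $\int_\Omega(|\nabla u|^2-\lambda_0^ju^2)$ is negative definite on the first $j-1$ eigenfunctions. By Green's formula its value at $\psi+w$ is $-J(w)+O(\e^2)$, and the mixed entries are $O(\e)$. Hence $\lambda_\e^j\le\lambda_0^j-J(w)+O(\e^2)$. Since $F$ and $\sigma$ are arbitrary,
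\begin{equation}\label{6.1}
\liminf_{\e\to0}\frac{\lambda_0^j-\lambda_\e^j}\e\ge\int_\Sigma\sup_{a,k}F_{a,k}\,dS .
\end{equation}
The supremum is nonnegative, as we see by letting $a\to0$. Where $\theta,p>0$ we take $a=\theta/p$, with $k=\pi\theta/2$ if $\theta\le\theta_0$ and $k=0$ otherwise. Then $F_{a,k}=(\p_\nu\psi)^2B_*(\theta)/p$. Where $p=0<\theta$ we take $k=0$ and let $a\to\infty$. This proves \eqref{1.3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5}]
We put $\e=4\pi\theta/L$ and $k=\pi\theta/2$. The stated expansion then reads $\pi^2-2\pi^2b_0\e+o(\e)$. For the ball, $\lambda_0^1=\pi^2$ and $(\p_\nu\psi)^2=\pi/2$. For any sequence of competitors, the limiting function $\theta(x)$ has mean $\theta$, and $p(x)$ has mean at most $\theta$. So $\int_\Sigma F_{1,k}\,dS\ge2\pi^2b_0$, and \eqref{6.1} gives the upper bound.

For the lower bound we take two Dirichlet polar caps of radius of order $\sqrt\e$. Between them we place Neumann bands along the parallels, of width $2\e$ and period $2\ell\e$. Changing the width and the period by factors $1+o(1)$, we meet the constraints on area and perimeter. This changes $b_0\e$ only by $o(\e)$.

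Let $Z=\e^{-1/4}$. Suppose that $u$ is defined on $(0,\ell)\times(0,Z)$ and vanishes for $z=0$, $y>1$. Integrating $|\nabla u|^2\ge\nabla G\cdot\nabla(u^2/G)$, we get
\begin{equation*}
\iint|\nabla u|^2\ge\int_{z=Z}\frac{G_z}G\,u^2\,dy\ge\frac{1-Ce^{-2kZ}}{Z+b_0}\int_{z=Z}u^2\,dy .
\end{equation*}
It follows also that $\iint u^2\le CZ^2\iint|\nabla u|^2$.

We apply these estimates in the meridian sections of the shell between the spheres of radii $R=1-Z\e$ and $1$. On each cell the metric coefficients are constant up to a factor $1+O(\sqrt\e)$. Under the caps the same estimates hold with $b_0$ replaced by zero. Since $Z\sqrt\e\to0$, every $u$ vanishing on the Dirichlet part satisfies
\begin{equation*}
\int_{\text{shell}}\big(|\nabla u|^2-\pi^2u^2\big)\ge\frac1h\int_{\text{inner sphere}}u^2\,dS,\qquad h=\e\,(Z+b_0+o(1)).
\end{equation*}
Hence the first eigenvalue is at least $\min(\pi^2,\varkappa^2)$, where $\varkappa^2$ is the first eigenvalue of the ball of radius $R$ with the condition $h\,\p_\nu u+u=0$. The equation $\varkappa\cot\varkappa R=1/R-1/h$ gives
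\begin{equation*}
\pi/\varkappa=R+h+O(h^2)=1+b_0\e+o(\e).
\end{equation*}
Thus $\varkappa^2=\pi^2-2\pi^2b_0\e+o(\e)$, as required.
\end{proof}

\end{document}
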